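\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{assumption}{Assumption}

\title{Universally Robust Estimation in Finite Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ i.i.d.\ observations from an arbitrary distribution $P^*$, and a mixture model whose emission densities lie in VC-subgraph classes, we construct one density estimator $\hat P$ that is robust in many senses at once. With high probability, for every $Q$ in the model there is a Markov kernel that moves $Q$ by at most $\eta$ in total variation and sends $P^*$ to within squared Hellinger distance $\eta$ of $\hat P$. Here $\eta$ is of order $(\overline V\log n+\log^2n)/n$, where $\overline V$ is the sum of the VC-dimensions. Thus, up to the statistical error, $\hat P$ is no easier to distinguish from $Q$ than $P^*$ is. This gives simultaneous oracle inequalities for all Hellinger-Lipschitz divergences that satisfy data processing. It also gives parameter estimators that attain the two-point modulus, at the exact contamination level, under Huber contamination, total variation or Hellinger misspecification, and selection bias. The estimator adapts to the number of components and to the emission models. No estimator with values in the model can satisfy these oracle inequalities together.
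\end{abstract}

\section{Introduction}
A finite mixture is a distribution
\begin{equation}\label{eq:mix}
Q=\sum_{k=1}^K w_kF_k,
\end{equation}
where the weights $w_k$ are nonnegative with sum one and each emission distribution $F_k$ is taken from a prescribed class. The law $P^*$ of real data is rarely of this form. It may contain outliers, part of the population may be under-sampled, or the shape of the components may be slightly wrong. The statistician usually does not know which of these has happened.

Lecestre \cite{Lec} studied this problem for emission densities in VC-subgraph classes, using the $\rho$-estimators of Baraud, Birg\'e and Sart \cite{BBS,BB}. If $\Q$ denotes the mixture model and $\overline V$ the sum of the VC-indices, the squared Hellinger loss of his estimator is at most $300\,h^2(P^*,\Q)$ plus a term of order $\overline V\log(n)/n$. Compton and Li \cite{CL} obtain related bounds with minimum distance estimators. Such a bound uses only the Hellinger size of the misspecification and ignores its nature. With a proportion $\epsilon$ of outliers, for instance, it gives an error $\sqrt\epsilon$ for a regular parameter, whereas the right order is $\epsilon$.

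Total variation methods \cite{Yat,DL} give the order $\epsilon$, but their remainder $n^{-1/2}$ misses the faster rates of singular models. For a finite model, Bousquet, Kane and Moran \cite{BKM} reached the optimal approximation factor $2$ in total variation by building an estimator that is no farther than $P^*$ from each candidate. They asked what happens for infinite models and for $f$-divergences. Sample size and running time for finite models have since been improved \cite{BBEKM,KST,AACSSZ}. In all these works the estimator is designed for a loss that is chosen in advance.

We show that this choice can be avoided. The different kinds of misspecification share one property: none of them is increased when a Markov kernel is applied to both distributions. We therefore ask for a kernel $\M$ such that
\[
P^*\M\approx\hat P\qquad\text{and}\qquad Q\M\approx Q .
\]
In the language of Blackwell \cite{Bla} and Le Cam \cite{LeC}, the experiment $(\hat P,Q)$ should be essentially less informative than $(P^*,Q)$. Our main result provides a single $\hat P$ with this property for all $Q$ in the model. The error is that of the well-specified problem, up to logarithmic factors, and nothing is assumed about $P^*$. We know of no earlier result of this kind, even for a finite model.

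It follows that $\hat P$ is no farther from $Q$ than $P^*$ is, with constant one, in Hellinger distance, total variation and many other divergences together. If $P^*$ is an $\epsilon$-contamination of $Q$, then $\hat P$ is close to an $\epsilon$-contamination of $Q$ of the same type and with the same $\epsilon$. One can therefore compute $\hat P$, discard the data, and only then decide on a contamination model and a parameter of interest.

The proof has three parts. We first replace each VC-subgraph class by a short data-dependent list of functions, although neither $P^*$ nor the scale of the densities is known. This step combines maximal lotteries \cite{Fis} with multiplicative weights \cite{LW}. We then forecast the observations one at a time, so that no monotone test of a likelihood ratio can reject the forecasts. This is a form of defensive forecasting \cite{VTS}. Our forecast is a smooth relative of the pointwise weighted medians and quantiles used for total variation in \cite{Zou,AACSSZ}. Finally, a projection argument turns these monotone inequalities into a Markov kernel. Asking one predictor to serve all losses is the idea of omniprediction in supervised learning \cite{GKRSW}, where threshold tests are also known to replace full calibration \cite{OKK}.

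Section \ref{sec:frame} sets up the framework. Section \ref{sec:est} contains the estimator, the main theorem and the oracle inequalities. Section \ref{sec:cont} treats contamination and parameter estimation. The proofs are in the appendix.

\section{The statistical framework}\label{sec:frame}
Let $X_1,\dots,X_n$, with $n\ge8$, be i.i.d.\ with an arbitrary law $P^*$ on a measurable space $\X$. We fix a $\sigma$-finite measure $\mu\neq0$ on $\X$, which need not dominate $P^*$. We write
\[
h^2(P,Q)=\frac12\int\big(\sqrt{dP}-\sqrt{dQ}\big)^2,\qquad \tv(P,Q)=\frac12\|P-Q\|_1 ,
\]
so that $h^2\le\tv\le\sqrt2\,h$. Distances to sets and between sets are infima. The integral of a function $\varphi$ under $P$ is $P\varphi$, and the image of $P$ by a Markov kernel $\M$ is $P\M$. The letter $C$ denotes a positive universal constant that may change from line to line.

The emission models are indexed by an at most countable set $\Lambda$, which carries numbers $\Delta_\lambda\ge0$ with $\sum_\lambda e^{-\Delta_\lambda}\le1$.

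\begin{assumption}\label{ass}
For each $\lambda\in\Lambda$, the emission model $\overline{\mathscr F}_\lambda$ is the Hellinger closure of a nonempty, at most countable class $\F_\lambda$ of finite-valued probability densities with respect to $\mu$. The subgraphs $\{(x,y):y<f(x)\}$, $f\in\F_\lambda$, have VC-dimension at most $V_\lambda$, where $V_\lambda\ge1$ is an integer.
\end{assumption}

This corresponds to Assumptions 1 and 2 of \cite{Lec} and is in force throughout. The densities may be unbounded and the models need not be totally bounded.

For $K\ge1$ and $\theta=(\lambda_1,\dots,\lambda_K)\in\Lambda^K$, let $\Q(\theta)$ be the set of mixtures (\ref{eq:mix}) with $F_k\in\overline{\mathscr F}_{\lambda_k}$. Put $\Theta=\bigcup_{K\geq1}\Lambda^K$ and, for $\xi>0$,
\[
D(\theta,\xi)=\sum_{k=1}^K\big(V_{\lambda_k}\log n+\Delta_{\lambda_k}+\xi\big).
\]
To work with one model of $K\le n$ components, take $\Lambda=\{1,\dots,K\}$ and $\Delta_\lambda=\log K$. Then $D(\theta,\xi)\le2\overline V\log n+K\xi$, where $\overline V=V_1+\dots+V_K$.

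\section{Estimation on a collection of mixture models}\label{sec:est}
\subsection{Construction of the estimator}
Whenever a choice is needed, we take the first admissible element of an enumeration fixed in advance. All the functions below are then jointly measurable in the data and in $x$.

\subsubsection*{Step 1: a roof for each emission model}
Fix $\lambda$ and drop it from the notation. We build an integrable function $b$ that lies above each $f\in\F$ on most of the region that matters to $P^*$.

Let $k_0$ be the universal integer of Lemma \ref{lem:vc} in the appendix, and put $N=k_0V$. A \emph{lottery} is a finitely supported probability $\Pi$ on $\F$ with rational weights. It is \emph{dominant} for $\mathbf y\in\X^N$ if
\begin{equation}\label{eq:dominant}
\frac1N\sum_{j=1}^N\Pi\{g:2g(y_j)\ge f(y_j)\}\ge\frac13\qquad\text{for all }f\in\F .
\end{equation}
Set $g_{\mathbf y}=16\sum_g\Pi(g)\,g$, where $\Pi$ is the first lottery dominant for $\mathbf y$, or the first of all lotteries if none is dominant.

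Let $m_i=\lceil(16/15)^i\rceil$ and let $I$ be the largest integer with $2(m_1+\dots+m_I)\le n/2$. From the first $\lfloor n/2\rfloor$ observations we form disjoint batches, two of size $m_i$ for each round $i\le I$. Start from $b_0=0$. In round $i$, let $\mathcal G$ be the family $(g_{\mathbf y})$ indexed by the $m_i^N$ tuples $\mathbf y$ of points of the first batch. Denote the second batch by $Z_1,\dots,Z_{m_i}$. Starting from $U_1\equiv1$, define for $t\le m_i$
\begin{equation}\label{eq:double}
v_t=m_i\,\frac{\sum_{g\in\mathcal G}U_t(g)\,g}{\sum_{g\in\mathcal G}U_t(g)},\qquad
U_{t+1}(g)=U_t(g)\big(1+\one\{g(Z_t)>v_t(Z_t)\}\big),
\end{equation}
and put $b_i=b_{i-1}\vee\max_tv_t$. The roof is $b=b_I$, written $b^\lambda$ when the index is needed. It satisfies $\int b\,d\mu\le16\sum_im_i^2\le n^2$. The same observations are used for every $\lambda$.

\subsubsection*{Step 2: a weighted list}
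Let $\mathcal S_\lambda$ be a maximal $1/n$-separated subset of $\{f\wedge b^\lambda:f\in\F_\lambda\}$ in $L_1(\mu)$, chosen greedily. By Lemma \ref{lem:vc} it has at most $(30n^3)^{V_\lambda}$ elements. Fix a probability density $g_0$ with values in $(0,\infty)$.

An index $\ell$ consists of an integer $K\ge1$ and of triples $(\lambda_k,j_k,\sigma_k)_{k\le K}$, where $\lambda_k\in\Lambda$, $\sigma_k\in\mathcal S_{\lambda_k}$, and the $j_k$ are nonnegative integers with sum at most $n$. We set
\[
s_\ell=\frac{g_0}n+\sum_{k=1}^K\frac{j_k}n\,\sigma_k,\qquad
\omega_\ell=\prod_{k=1}^K\frac{e^{-\Delta_{\lambda_k}}}{2(n+1)(30n^3)^{V_{\lambda_k}}}.
\]
Then $0<s_\ell<\infty$ everywhere, $\int s_\ell\,d\mu\le2$ and $\sum_\ell\omega_\ell\le1$.

\subsubsection*{Step 3: forecasting}
For $0\le j\le n$ and $u\in[0,1]$, let $\beta_j(u)=(1-|nu-j|)_+$. These functions sum to one. We identify a vector $a=(a_0,\dots,a_n)$ with its linear interpolation $a(u)=\sum_ja_j\beta_j(u)$.

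Let $L=\lceil\log_2n\rceil$ and let $\mathcal A$ be the set of nondecreasing vectors with entries in $\{0,\pm1,\pm2^{-1},\dots,\pm2^{-L}\}$. We have $|\mathcal A|\le(n+2)^{2L+2}$. We also use the vector $a^\circ$ for which $a^\circ(u)=2u-1$. A \emph{test} is a pair $\tau=(\ell,a)$ with $a\in\mathcal A\cup\{a^\circ\}$. Its initial weight $W_1(\tau)$ is $\omega_\ell/2$ if $a=a^\circ$, and $\omega_\ell/(2|\mathcal A|)$ otherwise. For a density $r$, put
\[
z_{\tau,r}=\frac1{48}\,a\Big(\frac r{r+s_\ell}\Big),\qquad\phi(z)=-z+2z^2 .
\]

\begin{lemma}\label{lem:balance}
For any positive summable weights $W(\tau)$, there is a unique probability density $r$ with values in $(0,\infty)$ such that $x\mapsto\sum_\tau W(\tau)\,\phi(z_{\tau,r}(x))$ is constant on $\X$.
\end{lemma}

Denote the last $m=\lceil n/2\rceil$ observations by $Y_1,\dots,Y_m$. For $t=1,\dots,m$, let $r_t$ be the density given by Lemma \ref{lem:balance} for the weights $W_t$, and let $R_t=r_t\cdot\mu$. Update the weights by
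\[
W_{t+1}(\tau)=W_t(\tau)\big[1+\phi(z_{\tau,r_t}(Y_t))-R_t\phi(z_{\tau,r_t})\big].
\]
The bracket lies in $[1/2,3/2]$, so the weights stay positive and summable. Our estimator is
\[
\hat P=\frac1m\sum_{t=1}^mR_t .
\]
It involves no loss function, contamination model, confidence level or number of components.

\subsection{The performance of the estimator}
\begin{theorem}\label{th:main}
There is a universal constant $C_0\ge1$ with the following property. Put
\[
\eta(\theta,\xi)=C_0\,\frac{D(\theta,\xi)+\log^2n}{n}.
\]
For every $P^*$ and every $\xi>0$, there is an event $\Omega_\xi$ of probability at least $1-e^{-\xi}$ on which both statements below hold.
\begin{itemize}
\item[(a)] For every $\theta\in\Theta$ and every $Q\in\Q(\theta)$, there is a Markov kernel $\M$ from $\X$ to $\X$ such that
\begin{equation}\label{eq:main}
h^2\big(\hat P,P^*\M\big)\le\eta(\theta,\xi)\qquad\text{and}\qquad\tv(Q\M,Q)\le\eta(\theta,\xi).
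\end{equation}
\item[(b)] We have
\[
h^2(P^*,\hat P)\le C_0\inf_{\theta\in\Theta}\Big[h^2\big(P^*,\Q(\theta)\big)+\frac{D(\theta,\xi)}n\Big].
\]
\end{itemize}
\end{theorem}

Part (a) is the main statement. Write $\eta=\eta(\theta,\xi)$. Given any test function $\varphi:\X\to[0,1]$, the test $\varphi'=\M\varphi$ satisfies
\[
|Q\varphi'-Q\varphi|\le\eta\qquad\text{and}\qquad\Big|\sqrt{P^*\varphi'}-\sqrt{\hat P\varphi}\Big|\le\sqrt{2\eta}.
\]
So any evidence against $Q$ that can be found in $\hat P$ was already present in $P^*$. The empirical measure does not have this property, since it is singular to every nonatomic $Q$. Part (b) shows that $\hat P$ keeps the Hellinger rate $\overline V\log(n)/n$ of \cite[Theorem 1]{Lec}, without the term $\log^2n$.

Taking $Q=P^*$ in (\ref{eq:main}) gives $h^2(P^*,\hat P)\le4\eta$. Hence $\eta$ cannot be of smaller order than the minimax Hellinger rate of the well-specified model. Consider Gaussian emissions on $\mathbb R^d$ with unrestricted means and covariances, for which $V\le3+d(d+3)/2$ by \cite[Lemma 1]{Lec}. With $\xi=\log n$, we obtain $\eta\le C(Kd^2\log n+\log^2n)/n$ for all $K$ at once. By the lower bound of \cite{ABHLMP}, this is optimal up to logarithmic factors.

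The theorem has limitations. Unlike \cite{Lec}, it requires identically distributed observations, and its deviation term is $K\xi$ instead of $\xi$. We do not know whether the term $\log^2n$ is necessary, and we make no claim of computational efficiency.

\subsection{Oracle inequalities for many losses at once}
A function $\Psi$ of two probabilities on $\X$ \emph{satisfies data processing} if $\Psi(P\M,Q\M)\le\Psi(P,Q)$ for all kernels $\M$. We call it \emph{$A$-Lipschitz} if $|\Psi(P,Q)-\Psi(P',Q')|\le A\,[h(P,P')+h(Q,Q')]$.

\begin{coro}\label{cor:oracle}
On $\Omega_\xi$, for every $A$-Lipschitz $\Psi$ that satisfies data processing, every $\theta$ and every $Q\in\Q(\theta)$,
\[
\Psi(\hat P,Q)\le\Psi(P^*,Q)+2A\sqrt{\eta(\theta,\xi)} .
\]
If $\Psi$ is also a distance, then
\[
\Psi(P^*,\hat P)\le\inf_{\theta\in\Theta}\Big[2\,\Psi\big(P^*,\Q(\theta)\big)+2A\sqrt{\eta(\theta,\xi)}\Big].
\]
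\end{coro}

This covers the Hellinger distance ($A=1$), total variation ($A=\sqrt2$), the square root of the Jensen--Shannon divergence, and the hockey-stick divergences $\sup_B[P(B)-cQ(B)]$. For total variation the factor $2$ cannot be improved in general \cite{CDSS,BKM}. For a divergence that is not Lipschitz, such as Kullback--Leibler, (\ref{eq:main}) still places $(\hat P,Q)$ close to a pair whose divergence is at most that of $(P^*,Q)$.

The estimator $\hat P$ need not belong to the model. This is unavoidable, even for two known components and an infinite sample.

\begin{prop}\label{prop:proper}
For every $B>1$ there are a model $\Q=\{(1-w)F_1+wF_2:w\in[0,1]\}$ on three points and a distribution $P^*\notin\Q$ such that every $Q\in\Q$ satisfies
\[
\tv(P^*,Q)\ge B\,\tv(P^*,\Q)\qquad\text{or}\qquad h(P^*,Q)\ge B\,h(P^*,\Q).
\]
\end{prop}

In particular, $\rho$-estimators satisfy no total variation oracle inequality with a universal constant and a vanishing remainder.

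\section{Contamination and parameter estimation}\label{sec:cont}
In this section we fix $\theta$ and $\xi$, and write $\Q=\Q(\theta)$ and $\eta=\eta(\theta,\xi)$.

\subsection{General contamination models}
A \emph{contamination model} assigns to each $Q$ a nonempty set $\N(Q)$ of probabilities. For $\Gamma\ge1$, we call it \emph{$\Gamma$-regular} if
\[
h^2\big(P\M,\N(Q)\big)\le\Gamma\,\tv(Q\M,Q)\qquad\text{for all $Q$, all $P\in\N(Q)$ and all kernels $\M$.}
\]

\begin{lemma}\label{lem:regular}
For every $\epsilon\in[0,1]$, the following models are $1$-regular:
\begin{itemize}
\item Huber's model $\{(1-\epsilon)Q+\epsilon H: H\text{ any probability}\}$;
\item the total variation ball $\{P:\tv(P,Q)\le\epsilon\}$;
\item the Hellinger ball $\{P:h(P,Q)\le\epsilon\}$.
\end{itemize}
For $0\le c_1\le1\le c_2<\infty$, the selection bias model $\{P:c_1Q\le P\le c_2Q\}$ is $c_2$-regular.
\end{lemma}

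The last model includes the deletion of an arbitrary $\epsilon$-fraction of the population, with $c_1=0$ and $c_2=1/(1-\epsilon)$.

Let $\mathcal L$ be any pseudo-distance on $\Q$, for example the distance between the values of an identifiable parameter. Following the approach of Donoho and Liu \cite{DoL}, consider the modulus
\[
\mathrm{mod}(Q,t)=\sup\big\{\mathcal L(Q,Q'):Q'\in\Q,\ h\big(\N(Q),\N(Q')\big)\le t\big\}.
\]
For a $\Gamma$-regular $\N$, define
\[
\hat{\mathscr C}_{\N}=\big\{Q\in\Q:h\big(\hat P,\N(Q)\big)\le2\sqrt{\Gamma\eta}\big\}.
\]
This set depends on the data only through $\hat P$.

\begin{theorem}\label{th:cont}
\begin{itemize}
\item[(a)] On $\Omega_\xi$, the following holds for all $\Gamma$, all $\Gamma$-regular $\N$ and all $\mathcal L$ together. If $Q\in\Q$ and $P^*\in\N(Q)$, then $Q\in\hat{\mathscr C}_\N$, and every $\hat Q\in\hat{\mathscr C}_\N$ satisfies
\[
\mathcal L(Q,\hat Q)\le\mathrm{mod}\big(Q,4\sqrt{\Gamma\eta}\big).
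\]
\item[(b)] Let $Q_0,Q_1\in\Q$ satisfy $h(\N(Q_0),\N(Q_1))\le1/(4\sqrt n)$. For any estimator $\tilde Q$ with values in $\Q$, there are $i\in\{0,1\}$ and $P^*\in\N(Q_i)$ such that $\mathcal L(Q_i,\tilde Q)\ge\mathcal L(Q_0,Q_1)/2$ with probability at least $1/4$.
\end{itemize}
\end{theorem}

Part (b) is Le Cam's two-point bound. Both parts involve the same neighbourhoods $\N$, with no inflation of the contamination level. They differ only by a factor $2$ and by the replacement of $1/n$ with a multiple of $\Gamma\eta$.

The level need not be known. Given finitely many increasing $\Gamma$-regular models $\N_1\subset\N_2\subset\cdots$, choose $\hat Q$ in the first nonempty set $\hat{\mathscr C}_{\N_j}$. These sets increase with $j$, so the bound in (a) holds for every $j$ such that $P^*\in\N_j(Q)$.

\subsection{Huber contamination and a singular mixture}
Let $\hat Q$ be obtained in this way from Huber's models with levels $0,1/n,\dots,1$.

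\begin{coro}\label{cor:huber}
If $P^*=(1-\epsilon)Q+\epsilon H$ with $Q\in\Q$, then on $\Omega_\xi$
\[
\tv(Q,\hat Q)\le C(\epsilon+\sqrt\eta)\qquad\text{and}\qquad h^2(Q,\hat Q)\le C(\epsilon+\eta).
\]
\end{coro}

Both bounds are needed in the singular model of \cite[Theorem 7]{Lec}. Let $\alpha\in(0,1)$, let $f_\alpha(x)=\frac{1-\alpha}2|x|^{-\alpha}\one\{0<|x|\le1\}$, and let $Q_{w,z}$ have density $(1-w)f_\alpha+wf_\alpha(\cdot-z)$. The VC-dimensions are bounded by a numerical constant \cite[Section 3.2]{Lec}, so $\eta\le C(\log^2n+\xi)/n$. Write $\hat Q=Q_{\hat w,\hat z}$.

\begin{coro}\label{cor:singular}
Let $w>0$, $z\ne0$ and $P^*=(1-\epsilon)Q_{w,z}+\epsilon H$. There is a constant $C'=C'(\alpha,w,z)$ such that, on $\Omega_\xi$,
\[
|\hat w-w|\le C'(\epsilon+\sqrt\eta)\qquad\text{and}\qquad1\wedge|\hat z-z|\le C'(\epsilon+\eta)^{1/(1-\alpha)} .
\]
\end{coro}

A Hellinger oracle inequality alone gives $\sqrt\epsilon$ in the first bound. A total variation oracle inequality alone gives $\sqrt\eta$ in place of $\eta$ in the second.

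\appendix
\section{Main results}
Let $\X_0$ be a set with $\mu(\X\setminus\X_0)=0$ on which $P^*$ is absolutely continuous with respect to $\mu$. Let $p$ be a finite density of the restriction of $P^*$ to $\X_0$. For integrable $s,q\ge0$, define
\[
E(s,q)=\int\big[(s-q)_++p\wedge(q-s)_+\big]\,d\mu .
\]
This quantity is $1$-Lipschitz in each argument for the $L_1(\mu)$ norm. It is small when $s$ lies essentially below $q$ and agrees with $q$ where $P^*$ puts its mass.

Theorem \ref{th:main} rests on two propositions and a finite-dimensional lemma.

\begin{prop}\label{prop:roof}
For each $\lambda$ and each $y>0$, with probability at least $1-e^{-y}$,
\[
\sup_{f\in\F_\lambda}\int p\wedge(f-b^\lambda)_+\,d\mu\le C\,\frac{V_\lambda\log n+y}n .
\]
\end{prop}

\begin{prop}\label{prop:forecast}
With probability at least $1-e^{-\xi}/2$, the following holds for every test $\tau=(\ell,a)$. With $u_t=r_t/(r_t+s_\ell)$,
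\begin{equation}\label{eq:forecast}
\frac1m\sum_{t=1}^m\Big[(R_t-P^*)\,a(u_t)-\frac18R_t\,a(u_t)^2\Big]\le\frac{48}m\Big[2\log\frac1{W_1(\tau)}+\xi+1\Big].
\end{equation}
\end{prop}

\begin{lemma}\label{lem:finite}
Let $\rho$ and $\pi$ be probability vectors and $\kappa$ a nonnegative vector on $J=\{0,\dots,n\}$. Assume that $\rho$ and $\kappa$ have the same support $J_+$, and that $\rho_j/\kappa_j$ is nondecreasing on $J_+$. Assume also that
\begin{equation}\label{eq:monotone}
\sum_j(\rho_j-\pi_j)a_j\le\frac12\sum_j\rho_ja_j^2+\delta\qquad\text{for all nondecreasing }a\in[-1,1]^J .
\end{equation}
Then there is a stochastic matrix $\mathsf T$ from $J$ to $J_+$ with $\kappa\mathsf T=\kappa$ and $h^2(\pi\mathsf T,\rho)\le\delta$.
\end{lemma}

\subsection*{Proof of Theorem \ref{th:main}}
Apply Proposition \ref{prop:roof} to each $\lambda$ with $y=\xi+\Delta_\lambda+\log2$. Let $\Omega_\xi$ be the intersection of the resulting events with that of Proposition \ref{prop:forecast}. Its probability is at least $1-e^{-\xi}$. We work on $\Omega_\xi$ and fix $Q=\sum_kw_kF_k\in\Q(\theta)$, with density $q$. We write $D=D(\theta,\xi)$.

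\emph{1. Choice of an element of the list.} Pick $f_k\in\F_{\lambda_k}$ within $L_1$-distance $1/n$ of the density of $F_k$. Pick $\sigma_k\in\mathcal S_{\lambda_k}$ within $1/n$ of $f_k\wedge b^{\lambda_k}$, and let $j_k=\lfloor nw_k\rfloor$. This defines an index $\ell$. Put $s=s_\ell$ and $S=s\cdot\mu$. With
\[
q'=\sum_kw_kf_k,\qquad q''=\sum_kw_k(f_k\wedge b^{\lambda_k})\le q',
\]
we have $\|q-q'\|_1\le1/n$ and $\|s-q''\|_1\le(K+2)/n$. Since $x\mapsto p\wedge x$ is subadditive on $[0,\infty)$,
\[
E(q'',q')\le\sum_k\int p\wedge(f_k-b^{\lambda_k})_+\,d\mu\le CD/n .
\]
Writing $E=E(s,q)$, we obtain
\begin{equation}\label{eq:list}
E\le CD/n\qquad\text{and}\qquad\log(1/\omega_\ell)\le CD .
\end{equation}

\emph{2. Reduction to finitely many cells.} Let $u_t=r_t/(r_t+s)$, which takes values in $(0,1)$. For $j\in J$, put
\[
\rho_j=\frac1m\sum_tR_t\beta_j(u_t),\qquad\pi_j=\frac1m\sum_tP^*\beta_j(u_t),\qquad\kappa_j=\frac1m\sum_tS\beta_j(u_t).
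\]
We check the hypotheses of Lemma \ref{lem:finite}.

Let $\zeta$ be the average over $t$ of the images of $(r_t+s)\cdot\mu$ by $u_t$. It is a finite measure on $(0,1)$, and
\[
\rho_j=\int u\,\beta_j(u)\,d\zeta(u),\qquad\kappa_j=\int(1-u)\,\beta_j(u)\,d\zeta(u).
\]
So $\rho$ and $\kappa$ have the same support $J_+$. For $i<j$ and $u<v$, we have $\beta_i(u)\beta_j(v)\ge\beta_i(v)\beta_j(u)$. Indeed, the right side vanishes unless $j=i+1$ and $u,v\in(i/n,j/n)$, and on this interval $\beta_i$ decreases while $\beta_j$ increases. Therefore
\[
\rho_j\kappa_i-\rho_i\kappa_j=\iint_{u<v}(v-u)\big[\beta_i(u)\beta_j(v)-\beta_i(v)\beta_j(u)\big]\,d\zeta(u)\,d\zeta(v)\ge0 ,
\]
and $\rho_j/\kappa_j$ is nondecreasing on $J_+$.

By convexity, $a(u)^2\le\sum_j\beta_j(u)a_j^2$. So (\ref{eq:forecast}), (\ref{eq:list}) and $\log|\mathcal A|\le C\log^2n$ give
\begin{equation}\label{eq:dyadic}
\sum_j(\rho_j-\pi_j)a_j\le\frac18\sum_j\rho_ja_j^2+C\,\frac{D+\log^2n}n\qquad\text{for all }a\in\mathcal A .
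\end{equation}
Now let $a\in[-1,1]^J$ be any nondecreasing vector, and let $U$ be uniform on $(0,1)$. If $a_j$ lies between two consecutive values $c<c'$ of $\{0,\pm1,\dots,\pm2^{-L}\}$, set $\tilde a_j=c'$ when $U<(a_j-c)/(c'-c)$, and $\tilde a_j=c$ otherwise. The same $U$ is used for all $j$, so $\tilde a\in\mathcal A$. Moreover, $\tilde a_j$ has mean $a_j$ and $\tilde a_j^2\le4a_j^2+n^{-2}$. Averaging (\ref{eq:dyadic}) over $\tilde a$ proves (\ref{eq:monotone}) with $\delta=C(D+\log^2n)/n$. Let $\mathsf T$ be the matrix given by Lemma \ref{lem:finite}.

\emph{3. A kernel that nearly fixes $S$.} Define a kernel from $\X$ to $J$ by $\mathsf E(x,j)=m^{-1}\sum_t\beta_j(u_t(x))$. Then $P^*\mathsf E=\pi$ and $S\mathsf E=\kappa$. For $j\in J_+$, let $\mathsf D(j,\cdot)$ be the probability with density
\[
\frac1{m(\rho_j+\kappa_j)}\sum_t\beta_j(u_t)(r_t+s).
\]
The number $\bar u_j=\rho_j/(\rho_j+\kappa_j)$ is an average of points in the support of $\beta_j$. Hence $|\bar u_j-u|\le2/n$ whenever $\beta_j(u)>0$. Since $r_t=u_t(r_t+s)$ and $s=(1-u_t)(r_t+s)$, the signed measures $\rho\mathsf D-\hat P$ and $S-\kappa\mathsf D$ both have density
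\[
\frac1m\sum_t\sum_{j\in J_+}(\bar u_j-u_t)\,\beta_j(u_t)\,(r_t+s).
\]
Its $L_1$ norm is at most $6/n$. The kernel $\M_0=\mathsf E\mathsf T\mathsf D$ satisfies $P^*\M_0=\pi\mathsf T\mathsf D$ and $S\M_0=\kappa\mathsf D$. By data processing for $h$,
\begin{equation}\label{eq:M0}
h(P^*\M_0,\hat P)\le\sqrt\delta+\sqrt{3/n},\qquad\|S\M_0-S\|_1\le6/n .
\end{equation}

\emph{4. From $S$ to $Q$.} Let $B=\{q-s>p\}\cap\X_0$. Define $\chi=s/q$ on $B$ and $\chi=1$ elsewhere. Let $\M$ apply $\M_0$ with probability $\chi(x)$ and leave $x$ in place otherwise. By the definition of $E$,
\[
P^*(B)=\int_Bp\,d\mu\le E,\qquad\|\chi q-s\|_1=\int_{\X\setminus B}|q-s|\,d\mu\le E .
\]
The first bound gives $h^2(P^*\M,P^*\M_0)\le\tv(P^*\M,P^*\M_0)\le E$. Next, $Q\M-Q=(\chi\cdot Q)\M_0-\chi\cdot Q$, so the second bound and (\ref{eq:M0}) give $\|Q\M-Q\|_1\le6/n+2E$. Altogether,
\[
h(P^*\M,\hat P)\le\sqrt\delta+\sqrt{3/n}+\sqrt E,\qquad\tv(Q\M,Q)\le3/n+E .
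\]
With (\ref{eq:list}), this proves (a).

\emph{5. Proof of (b).} Use the test $(\ell,a^\circ)$, for which the right side of (\ref{eq:forecast}) is at most $CD/n$. Put
\[
A_t=a^\circ(u_t)=\frac{r_t-s}{r_t+s},\qquad T_t=\int\frac{(r_t-s)^2}{r_t+s}\,d\mu,\qquad G^2=\int\big(\sqrt{dP^*}-\sqrt{dS}\big)^2 .
\]
Then $(R_t-S)A_t=T_t=(R_t+S)A_t^2$. Since $|A_t|\le1$, the Cauchy--Schwarz inequality gives
\[
|(P^*-S)A_t|\le2G\sqrt{T_t}+G^2\le T_t/2+3G^2 .
\]
So (\ref{eq:forecast}) shows that the average $\overline T$ of the $T_t$ satisfies $\frac38\overline T\le3G^2+CD/n$. By convexity, $\int(\sqrt{d\hat P}-\sqrt{dS})^2\le\overline T$. Hence
\[
h^2(P^*,\hat P)\le G^2+\overline T\le9G^2+CD/n .
\]
Finally, $G^2\le4h^2(P^*,Q)+2\|q-s\|_1$. Where $q\le4p$, we have $(q-s)_+\le4\,[p\wedge(q-s)_+]$. Where $q>4p$, we have $(q-s)_+\le q\le4(\sqrt q-\sqrt p)^2$. Thus $\|q-s\|_1\le4E+8h^2(P^*,Q)$. Part (b) follows from (\ref{eq:list}) by taking the infimum over $Q$ and $\theta$. \qed

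\subsection*{Proof of Proposition \ref{prop:roof}}
We drop the index $\lambda$. The next lemma says that a few observations are enough to dominate $f$ on a fixed fraction of any region.

\begin{lemma}\label{lem:lottery}
Let $f\in\F$ and let $\nu\ll\mu$ be a probability. If $\mathbf y$ has law $\nu^{\otimes N}$, then $\nu\{g_{\mathbf y}\ge f\}\ge1/8$ with probability at least $1-e^{-V}$.
\end{lemma}

\emph{1. The second batch.} Consider round $i$. Condition on everything before its second batch, and fix $g\in\mathcal G$ and $x\ge1$. By Markov's inequality, the weights that are doubled at time $t$ in (\ref{eq:double}) make up at most a fraction $1/m_i$ of the total weight. So the final total weight is at most $e\,m_i^N$. If $U(g)$ is doubled $k$ times, it follows that $2^k\le e\,n^N$.

Let $\gamma_t=P^*\{g>v_t\}$. Given the past, $2^{-\one\{g(Z_t)>v_t(Z_t)\}}$ has mean $1-\gamma_t/2\le e^{-\gamma_t/2}$. Hence $2^{-k}\exp(\sum_t\gamma_t/2)$ has mean at most one. Since $b_i\ge v_t$ for all $t$, with probability at least $1-e^{-x}$,
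\begin{equation}\label{eq:second}
P^*\{g>b_i\}\le\min_t\gamma_t\le\frac2{m_i}\,(1+N\log n+x).
\end{equation}

\emph{2. One round, for a fixed $f$.} Let $B_i=\{f>b_i\}\cap\X_0$ and $\alpha_i=P^*(B_i)$. We claim that, given the earlier rounds, with probability at least $1-3e^{-x}$,
\begin{equation}\label{eq:round}
\alpha_i\le\frac78\,\alpha_{i-1}+C\,\frac{V\log n+x}{m_i}.
\end{equation}
If $m_i\alpha_{i-1}<8k_0(V+x)$, this follows from $\alpha_i\le\alpha_{i-1}$. Suppose the contrary and put $M=\lceil x/V\rceil$, so that $MN\le k_0(V+x)\le m_i\alpha_{i-1}/2$. By Chernoff's bound, the first batch has at least $MN$ points in $B_{i-1}$, except with probability $e^{-m_i\alpha_{i-1}/8}\le e^{-x}$.

Given their indices, these points are i.i.d.\ with law $\nu=P^*(\cdot\mid B_{i-1})$, and $\nu\ll\mu$. Split the first $MN$ of them into $M$ tuples. By Lemma \ref{lem:lottery}, except with probability $e^{-MV}\le e^{-x}$, one of these tuples gives a function $g\in\mathcal G$ with $\nu\{g\ge f\}\ge1/8$. Apply (\ref{eq:second}) to the first such $g$. The inclusion
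\[
B_i\subset\big(B_{i-1}\cap\{g<f\}\big)\cup\{g>b_i\}
\]
then proves (\ref{eq:round}).

By the choice of $I$, we have $I\le n$ and $(15/16)^I\le C/n$. Iterating (\ref{eq:round}) from $\alpha_0\le1$, we get, with probability at least $1-3ne^{-x}$,
\begin{equation}\label{eq:fixedf}
\alpha_I\le\Big(\frac78\Big)^I+C(V\log n+x)\sum_{i=1}^I\Big(\frac78\Big)^{I-i}\Big(\frac{15}{16}\Big)^i\le C\,\frac{V\log n+x}n .
\end{equation}

\emph{3. Uniformity in $f$.} By Lemma \ref{lem:vc}, there is a nonrandom set $\F'\subset\F$ of at most $(30n^2)^V$ elements such that each $f\in\F$ has some $f'\in\F'$ with $\|f\wedge np-f'\wedge np\|_1\le1/n$. Pointwise,
\[
p\wedge(f-b)_+\le p\,\one\{f'>b\}+p\,\one\{f>np\}+|f\wedge np-f'\wedge np| .
\]
The last two terms each have integral at most $1/n$. The integral of the first is bounded by (\ref{eq:fixedf}) applied to $f'$. A union bound over $\F'$, with $x=y+\log(3n(30n^2)^V)$, concludes the proof. \qed

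\subsection*{Proof of Proposition \ref{prop:forecast}}
We condition on the first half of the sample, so that the tests and their initial weights are fixed. The function $\sum_\tau W_t(\tau)\phi(z_{\tau,r_t})$ is constant, so its value at $Y_t$ equals its integral under $R_t$. The total weight is therefore the same at all times. In particular, $W_{m+1}(\tau)\le1$ for every $\tau$.

For real numbers $|z|\le1/4$ and $|c|\le1/4$,
\[
(1+z)\big(1+\phi(z)-c\big)=1-c+z^2+2z^3-cz\ge1-c-\frac{c^2}2\ge e^{-c-2c^2}.
\]
The first inequality uses $2z^3\ge-z^2/2$. The second uses $\log(1+v)\ge v-v^2$ for $v\ge-1/2$.

Fix $\tau$ and write $z_t=z_{\tau,r_t}$. Take $z=z_t(Y_t)$ and $c=R_t\phi(z_t)=-R_tz_t+2R_tz_t^2$. Since $|z_t|\le1/48$, we have $c^2\le R_t\phi(z_t)^2\le2R_tz_t^2$. Therefore
\[
R_tz_t-6R_tz_t^2\le\log\big(1+z_t(Y_t)\big)+\log\frac{W_{t+1}(\tau)}{W_t(\tau)} .
\]
The function $z_t$ is determined by the observations that precede $Y_t$. Hence $\prod_t(1+z_t(Y_t))\,e^{-P^*z_t}$ has mean at most one. Except with probability $W_1(\tau)e^{-\xi}/2$, it is at most $2e^\xi/W_1(\tau)$. In that case, summing the last display over $t$ gives
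\[
\sum_t\big[(R_t-P^*)z_t-6R_tz_t^2\big]\le2\log\frac1{W_1(\tau)}+\xi+\log2 .
\]
As $z_t=a(u_t)/48$, this implies (\ref{eq:forecast}). We finish with a union bound, using $\sum_\tau W_1(\tau)\le1$. \qed

\section{Oracle inequalities and contamination}
\subsection*{Proof of Corollary \ref{cor:oracle}}
By (\ref{eq:main}) and $h^2\le\tv$,
\[
\Psi(\hat P,Q)\le\Psi(P^*\M,Q\M)+2A\sqrt\eta\le\Psi(P^*,Q)+2A\sqrt\eta .
\]
The second statement follows from the triangle inequality through $Q$. \qed

\subsection*{Proof of Proposition \ref{prop:proper}}
For $t\in(0,1/2)$, let
\[
P^*=\big(\tfrac12,\tfrac12,0\big),\qquad F_1=\big(\tfrac12+t,\tfrac12-t,0\big),\qquad F_2=(1-t^{3/2})P^*+t^{3/2}(0,0,1).
\]
Then $P^*\notin\Q$. We have $h^2(P^*,\Q)\le h^2(P^*,F_1)\le2t^2$ and $\tv(P^*,\Q)\le\tv(P^*,F_2)=t^{3/2}$. Let $Q=(1-w)F_1+wF_2$. If $w\le1/2$, the second coordinate shows that $\tv(P^*,Q)\ge t/2$. If $w\ge1/2$, the third shows that $h^2(P^*,Q)\ge t^{3/2}/4$. It remains to take $t$ small enough. \qed

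\subsection*{Proof of Theorem \ref{th:cont}}
If $P^*\in\N(Q)$, regularity and (\ref{eq:main}) give $h(\hat P,\N(Q))\le\sqrt\eta+\sqrt{\Gamma\eta}$. So $Q\in\hat{\mathscr C}_\N$. For any $\hat Q$ in this set, the triangle inequality through $\hat P$ gives $h(\N(Q),\N(\hat Q))\le4\sqrt{\Gamma\eta}$. This proves (a).

For (b), choose $P_i\in\N(Q_i)$ with $h^2(P_0,P_1)\le1/(8n)$. Then $\tv(P_0^{\otimes n},P_1^{\otimes n})\le1/2$. The two events $\{\mathcal L(Q_i,\tilde Q)<\mathcal L(Q_0,Q_1)/2\}$ are disjoint, so their respective probabilities under $P_i^{\otimes n}$ sum to at most $3/2$. One of them is at most $3/4$. \qed

\subsection*{Proof of Corollaries \ref{cor:huber} and \ref{cor:singular}}
Let $\epsilon'\le\epsilon+1/n$ be the smallest level of the grid that is at least $\epsilon$. Both $Q$ and $\hat Q$ lie in the set $\hat{\mathscr C}_\N$ for this level. So there are $\epsilon'$-contaminations $P_0$ of $Q$ and $P_1$ of $\hat Q$ with $h(P_0,P_1)\le5\sqrt\eta$. It follows that
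\[
\tv(Q,\hat Q)\le2\epsilon'+5\sqrt{2\eta},\qquad h(Q,\hat Q)\le2\sqrt{\epsilon'}+5\sqrt\eta .
\]
Since $1/n\le\eta$, this proves Corollary \ref{cor:huber}.

For Corollary \ref{cor:singular} we use \cite[Proposition 4]{Lec}. For $w>0$ and $z\neq0$, it provides $c=c(\alpha,w,z)>0$ such that
\[
h^2(Q_{w,z},Q_{w',z'})\ge c\,\big(1\wedge|z-z'|^{1-\alpha}\big)\qquad\text{for all }w',z' .
\]
This gives the bound on $\hat z$. By symmetry, assume $z>0$. If $|\hat z-z|\le z/2$, neither shifted component charges the interval $(-1,-1+(z\wedge1)/2)$. So $\tv(Q_{w,z},\hat Q)\ge c'|\hat w-w|$, where $c'>0$ is the mass of this interval under $f_\alpha$, and the bound on $\hat w$ follows. If $|\hat z-z|>z/2$, the bound on $\hat z$ shows that $\epsilon+\eta$ is bounded below in terms of $(\alpha,w,z)$. The bound on $\hat w$ then follows from $|\hat w-w|\le1$. \qed

\section{Lemmas}
The first lemma collects the two standard facts on VC classes that we use.

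\begin{lemma}\label{lem:vc}
Let $\F$ be as in Assumption \ref{ass}, with dimension at most $V$.
\begin{itemize}
\item[(i)] There is a universal integer $k_0\ge1$ with the following property. Let $\psi$ be a measurable function, let $\nu$ be a probability, and let $\hat\nu$ be the empirical measure of $k_0V$ independent draws from $\nu$. With probability at least $1-e^{-2V}$,
\[
\sup_{g\in\F}\big|\hat\nu\{g\ge\psi\}-\nu\{g\ge\psi\}\big|\le1/12 .
\]
\item[(ii)] If $\psi\ge0$, $\int\psi\,d\mu\le A$ and $0<t\le A$, then every $t$-separated subset of $\{f\wedge\psi:f\in\F\}$ in $L_1(\mu)$ has at most $(30A/t)^V$ elements.
\end{itemize}
\end{lemma}

\subsection*{Proof of Lemma \ref{lem:vc}}
(i) If the sets $\{g\ge\psi\}$ shatter $x_1,\dots,x_k$, then the subgraphs shatter the points $(x_j,\psi(x_j)-t)$ for all small $t>0$. So these sets have VC-dimension at most $V$. For $k$ draws, the supremum has mean at most $C\sqrt{V/k}$ \cite[Chapters 3 and 4]{DL}. By the bounded differences inequality, it exceeds its mean by $\sqrt{V/k}$ with probability at most $e^{-2V}$. It remains to take $k=k_0V$ with $k_0$ large.

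(ii) Restrict the product of $\mu$ and Lebesgue measure to $\{(x,y):0\le y<\psi(x)\}$. This measure has mass at most $A$, and it gives mass $\|f\wedge\psi-f'\wedge\psi\|_1$ to the symmetric difference of the subgraphs of $f$ and $f'$. Haussler's packing bound \cite{Hau} allows at most $e(V+1)(2eA/t)^V\le(30A/t)^V$ separated elements. \qed

\subsection*{Proof of Lemma \ref{lem:lottery}}
We have $\mu\{g\ge T\}\le1/T$ for all $g\in\F$, and $\nu\ll\mu$. So there is $T>0$ with $\sup_g\nu\{g\ge T\}\le1/60$. Apply Lemma \ref{lem:vc}(i) with $\psi=T$ and with $\psi=f/2$. Both conclusions hold with probability at least $1-2e^{-2V}\ge1-e^{-V}$, and we work on this event. In particular, each $g\in\F$ satisfies $g(y_j)\ge T$ for at most $N/10$ indices $j$.

We first show that a dominant lottery exists. For $g\in\F$, let $k_g(j)$ be the least integer $k\ge0$ with $g(y_j)\ge2^{-k}T$, and put $k_g(j)=\infty$ if $g(y_j)=0$. By Dickson's lemma, every subset of $(\mathbb N\cup\{\infty\})^N$ has finitely many minimal elements, and each of its elements lies above one of them. So there is a finite $\F_0\subset\F$ such that every vector $k_g$ is coordinatewise at least some $k_{g'}$ with $g'\in\F_0$.

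Consider the payoff
\[
\Upsilon(g,g')=\frac1N\,\#\{j:k_g(j)\le k_{g'}(j)\}.
\]
It satisfies $\Upsilon(g,g')+\Upsilon(g',g)\ge1$, so any mixed strategy earns at least $1/2$ against itself. By the minimax theorem, there is a probability $\Pi$ on $\F_0$ with $\sum_g\Pi(g)\Upsilon(g,g')\ge1/2$ for all $g'\in\F_0$. Its weights can be taken rational because the payoffs are rational. By the choice of $\F_0$, the inequality extends to all $g'\in\F$. Now $k_g(j)\le k_{g'}(j)$ and $g'(y_j)<T$ together imply $2g(y_j)\ge g'(y_j)$. Since $1/2-1/10>1/3$, the lottery $\Pi$ is dominant.

Now let $\Pi$ be the dominant lottery that defines $g_{\mathbf y}$, and put $\varphi(x)=\Pi\{g:2g(x)\ge f(x)\}$. By (\ref{eq:dominant}) and the uniform bound for $\psi=f/2$, we have $\nu\varphi\ge1/3-1/12=1/4$. As $\varphi\le1$, this gives $\nu\{\varphi\ge1/8\}\ge1/8$. On the set $\{\varphi\ge1/8\}$, we have $g_{\mathbf y}\ge16\cdot\frac18\cdot\frac f2=f$. \qed

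\subsection*{Proof of Lemma \ref{lem:finite}}
Choose a nondecreasing map $\iota:J\to J_+$ that is the identity on $J_+$. Applying (\ref{eq:monotone}) to vectors of the form $a\circ\iota$ shows that it still holds on $J_+$, with $\pi$ replaced by its image under $\iota$. This map fixes $\kappa$, so we may assume that $J=J_+$.

The set
\[
\mathcal B=\{\pi\mathsf T:\mathsf T\text{ stochastic},\ \kappa\mathsf T=\kappa\}
\]
is compact and convex, and contains $\pi$. Let $\sigma$ maximize $\sum_j\rho_j\log(\rho_j+\sigma_j)$ over $\mathcal B$, and put
\[
a_j=\frac{\rho_j-\sigma_j}{\rho_j+\sigma_j}\in[-1,1].
\]
The gradient of the objective at $\sigma$ has coordinates $(1+a_j)/2$. All elements of $\mathcal B$ have mass one, so
\begin{equation}\label{eq:kkt}
\sum_ja_j\sigma'_j\le\sum_ja_j\sigma_j\qquad\text{for all }\sigma'\in\mathcal B .
\end{equation}

We claim that $a$ is nondecreasing. Suppose that $i<j$ and $a_i>a_j$, that is, $\sigma_i/\rho_i<\sigma_j/\rho_j$. Since $\rho_i/\kappa_i\le\rho_j/\kappa_j$, we get $\sigma_i/\kappa_i<\sigma_j/\kappa_j$. Consider the stochastic matrix that pools the cells $i$ and $j$ and redistributes their mass in proportion to $\kappa_i$ and $\kappa_j$. It fixes $\kappa$, so it maps $\sigma$ into $\mathcal B$. It also moves a positive mass of $\sigma$ from $j$ to $i$. This contradicts (\ref{eq:kkt}).

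We may therefore use $a$ in (\ref{eq:monotone}). Together with (\ref{eq:kkt}) for $\sigma'=\pi$, this gives
\[
\sum_j(\rho_j+\sigma_j)a_j^2=\sum_j(\rho_j-\sigma_j)a_j\le\sum_j(\rho_j-\pi_j)a_j\le\frac12\sum_j\rho_ja_j^2+\delta .
\]
Hence
\[
h^2(\sigma,\rho)\le\frac12\sum_j\frac{(\rho_j-\sigma_j)^2}{\rho_j+\sigma_j}=\frac12\sum_j(\rho_j+\sigma_j)a_j^2\le\delta .
\]
As $\sigma\in\mathcal B$, the lemma is proved. \qed

\subsection*{Proof of Lemma \ref{lem:balance}}
For $x\in\X$ and $y\ge0$, let
\[
\Phi(x,y)=\sum_{\tau=(\ell,a)}W(\tau)\,\phi\Big(\frac1{48}\,a\Big(\frac y{y+s_\ell(x)}\Big)\Big).
\]
The function $\phi$ is strictly decreasing on $[-1/48,1/48]$. So $\Phi(x,\cdot)$ is continuous and nonincreasing, and the tests with $a=a^\circ$ make it strictly decreasing. Its value $c_+$ at $0$ and its limit $c_-$ at infinity do not depend on $x$.

For $c\in(c_-,c_+)$, let $r^c(x)\in(0,\infty)$ be the unique solution of $\Phi(x,y)=c$. Each map $u\mapsto\phi(a(u)/48)$ is $n$-Lipschitz, so
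\[
c-c_-\le n\sum_\tau W(\tau)\,\frac{s_\ell(x)}{r^c(x)} .
\]
Since $\int s_\ell\,d\mu\le2$, the function $r^c$ is integrable. For each $x$, the map $c\mapsto r^c(x)$ decreases continuously and strictly from $\infty$ to $0$. By monotone and dominated convergence, so does $c\mapsto\int r^c\,d\mu$. This integral therefore equals one for exactly one value of $c$. \qed

\subsection*{Proof of Lemma \ref{lem:regular}}
Let $P\in\N(Q)$ and $t=\tv(Q\M,Q)$. In each case we find an element of $\N(Q)$ close to $P\M$.

If $P=(1-\epsilon)Q+\epsilon H$, then $(1-\epsilon)Q+\epsilon H\M$ is within total variation $t$ of $P\M$.

For the total variation ball, $\tv(P\M,Q)\le\epsilon+t$. Moving from $P\M$ towards $Q$ along the segment between them, we enter the ball after a total variation distance of at most $t$.

For the Hellinger ball, use the angle $\angle(P,Q)=\arccos(1-h^2(P,Q))$ between the root densities. It is a distance and an increasing function of $h$, so
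\[
\angle(P\M,Q)\le\angle(P,Q)+\angle(Q\M,Q).
\]
The great circle arc between two root densities consists of root densities. Moving along it from $P\M$ towards $Q$, we enter the ball after an angle of at most $\angle(Q\M,Q)$. The point reached is within squared Hellinger distance $h^2(Q\M,Q)\le t$ of $P\M$.

For selection bias, we may assume $t>0$. Put $Q'=Q\M$, so that $c_1Q'\le P\M\le c_2Q'$. Let $\M'$ leave a point in place with probability $d(Q\wedge Q')/dQ'$, and otherwise redraw it from $(Q-Q')_+/t$. Then $Q'\M'=Q$, so $P\M\M'\in\N(Q)$. Under $P\M$, a point is redrawn with probability at most $c_2t$. Hence $h^2(P\M\M',P\M)\le c_2t$. \qed

\end{document}
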